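\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\P{\mathbf{P}}
\newcommand{\R}{{\bar R}}
\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Asymptotic risks and regenerativity of\\ hybrid segmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The hybrid alignments of a hidden Markov model (HMM) interpolate between the pointwise maximum a posteriori (PMAP) alignment and the Viterbi alignment. Kuljus and Lember conjectured that their risks converge, and that they extend piecewise to a regenerative infinite alignment. We prove the first conjecture for every stationary HMM with a finite irreducible aperiodic regime, with no condition on the emissions. We prove the second when the transition matrix is invertible and fully indecomposable and the emission distributions are distinct and equivalent; for regenerativity we add a tail condition. The result holds for every value of the interpolation parameter and includes the PMAP-alignment. Under the same assumptions the infinite Viterbi alignment need not exist.
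\end{abstract}

\noindent\textbf{Keywords:} hidden Markov model, hybrid alignment, posterior decoding, segmentation, regenerative process.

\section{Introduction}

This paper is about the long-run behaviour of alignments that are defined through smoothing probabilities. We first describe the model and the risks, and then the results.

\subsection{Notation}

Throughout, $Y=\{Y_t\}_{t\in\mathbb Z}$ is a stationary Markov chain on $S=\{1,\dots,d\}$, $d\ge2$. Its transition matrix $P$ is irreducible and aperiodic, and its stationary law is $\pi$. Given $Y$, the observations $X_t$ are independent and $X_t$ has law $P_{Y_t}$. The emission distributions $P_s$ live on an arbitrary measurable space. We take their densities $f_s$ with respect to $\sum_sP_s$, so that $\sum_sf_s=1$.

We write $a_m^n=(a_m,\dots,a_n)$ and $a^n=a_1^n$. The likelihood of $x^n$ is $p(x^n)$, and
\[
p(s^n|x^n)=\P(Y^n=s^n|X^n=x^n),\qquad p_t(s|x_m^n)=\P(Y_t=s|X_m^n=x_m^n).
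\]
We put $p^*_t(s)=\P(Y_t=s|X_{-\infty}^\infty)$. The constants $K<\infty$, $c>0$ and $\rho\in(0,1)$ may change from line to line.

\subsection{Segmentation and risks}

To segment $x^n$ is to choose a path $s^n\in S^n$ as an estimate of $Y^n$. For a loss function $l:S^2\to[0,\infty)$, the three basic risks of a path are
\begin{gather*}
R_1(s^n|x^n)=\frac1n\sum_{t=1}^n\sum_{a\in S}l(a,s_t)p_t(a|x^n),\\
\R_1(s^n|x^n)=-\frac1n\sum_{t=1}^n\ln p_t(s_t|x^n),\qquad
\R_\infty(s^n|x^n)=-\frac1n\ln p(s^n|x^n).
\end{gather*}
The PMAP-alignment minimizes $\R_1$. It makes the fewest errors on average, but it can have probability zero. The Viterbi alignment minimizes $\R_\infty$, but it can make many errors. Lember and Koloydenko \cite{seg} therefore proposed to minimize $\R_C=\R_1+C\R_\infty$, $0\le C<\infty$; see \cite{KLhybrid,Baek} for later uses. We work with the more general risk
\begin{equation}\label{risk}
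R(s^n|x^n)=(C_0R_1+C_1\R_1+C\R_\infty)(s^n|x^n)+\frac1n\Big(q_0(s_1)+\sum_{t=2}^nq(s_{t-1},s_t)\Big).
\end{equation}
Here $C_0,C_1,C$ and $q_0(s)$ belong to $[0,\infty)$, the penalty $q(i,j)\in[0,\infty]$ is finite whenever $P(i,j)>0$, and terms with coefficient zero are omitted. Suitable $q_0$ and $q$ give the prior risks of \cite{seg} and the posterior-Viterbi decoder of \cite{Fariselli}. We write $R(x^n)=\min_{s^n}R(s^n|x^n)$.

When $C_0=0$ and $C_1=1$, we call any minimizer of (\ref{risk}) a \emph{hybrid alignment}. The minimizers of $\R_C$, and in particular the PMAP-alignment, are the case $q_0=q=0$.

\subsection{Organization of the paper and main results}

The asymptotic theory of segmentation has so far been mostly a theory of the Viterbi alignment. The infinite Viterbi alignment was constructed in \cite{Caliebe,IEEE}, extended to pairwise Markov models in \cite{LS1,LS2}, and studied on continuous state spaces in \cite{CR,Whiteley}. Kuljus and Lember \cite{KL} used its regenerativity to prove that its three basic risks converge. They pointed out that no method was available for general risks, and they made two conjectures. The first is that $\R_C(X^n)$, and the more general optimal risks of \cite{seg}, converge. The second is that the $\R_C$-optimal alignment process can be constructed piecewise and is regenerative. For $C=0$, convergence of the risk is known under a cluster assumption \cite{PMAP,KL}. Whether the PMAP-process shares the properties of the Viterbi process is listed as open in \cite{seg}. We know of no result on either conjecture for $0<C<\infty$.

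Our main results are the following.
\begin{itemize}
\item Theorem \ref{main1} proves the first conjecture. Every optimal risk $R(X^n)$ converges almost surely and in $L_1$, without any further assumption on the model.
\item Theorem \ref{main2} shows that every hybrid alignment extends to infinity, and gives the limits of its basic risks. It assumes that $P$ is invertible and fully indecomposable, and that the $P_s$ are distinct and equivalent.
\item Theorem \ref{main3} proves the second conjecture under these assumptions and a tail condition. The cycles have exponential tails, and the number of errors satisfies a central limit theorem.
\end{itemize}
The last two theorems are false for the Viterbi alignment, and they are false without invertibility (Section \ref{sec:main}). So the second conjecture needs some hypothesis. We do not claim that ours is the weakest possible.

There are two difficulties. First, the weight of a state at time $t$ depends on all the observations. Hence a node, that is, a time at which the state of the alignment is forced, does not split the optimization problem. We show that near ties are rare (Section \ref{sec:prel}), and deduce that there are times across which no decision is influenced (Section \ref{sec:reg}). Second, nothing in our assumptions makes one state dominate the others, so nodes cannot be constructed as in \cite{IEEE}. We obtain them indirectly in Section \ref{sec:barrier}. If there were no nodes, two disjoint optimal paths would have the same score up to a bounded error. This gives an identity for matrix products, which continues analytically to a complex algebraic group. There it fails, because one side has a zero. Section \ref{sec:risk}, on the optimal risk, is independent of these arguments. Two technical proofs are in the Appendix.

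Several ideas come from elsewhere. Zariski closures of limit sets are a standard tool for random matrix products \cite{BQ}. Proposition \ref{ties} is a relative of Guivarc'h's regularity theorem for stationary measures (see \cite{BQ}) and of the zero-one law for algebraic sets in \cite{GQX}. Our regeneration times are in the spirit of \cite{SZ,CFF}. The alternating sum in Section \ref{sec:barrier} is modelled on the temporal distance function of hyperbolic dynamics \cite{Dolgopyat}. Barriers correspond to the memory loss property of max-plus products \cite{Mairesse}.

\section{Preliminary results}\label{sec:prel}

\subsection{Assumptions}

\begin{description}
\item[B1] $P$ is invertible and fully indecomposable. The latter means that for every $I\subset S$ with $0<|I|<d$, more than $|I|$ states $i$ satisfy $\sum_{j\in I}P(i,j)>0$.
\item[B2] The $P_s$ are pairwise distinct and mutually absolutely continuous.
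\item[B3] Either the ratios $f_i/f_j$ are bounded, or all entries of $P$ are positive and $E\max_{i,j}(f_i(X_0)/f_j(X_0))^\theta<\infty$ for some $\theta>0$.
\end{description}
Invertibility and distinctness are the usual identifiability conditions \cite{AHL}. Full indecomposability says that $P$ has no $k\times(d-k)$ zero submatrix. It passes to $P^\top$, implies $P^d>0$, and holds whenever all $P(i,i)>0$. Assumption \textbf{B3} covers positive emission probabilities on a finite alphabet. When $P>0$ it also covers Gaussian and Poisson emissions. Except in Section \ref{sec:risk}, we assume \textbf{B1} and \textbf{B2} and consider a hybrid alignment. We assume \textbf{B3} only where it is stated.

\subsection{Smoothing probabilities}

A \emph{letter} is a positive probability vector $x$ on $S$. We put
\[
\kappa(x)=-\ln\min_sx(s),\qquad M_x=P\diag(x),\qquad M_w=M_{x_1}\cdots M_{x_n}\ \text{ for a word }w=x_1^n.
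\]
The observations matter only through the letters $\xi_t=(f_s(X_t))_{s\in S}$. Given $Y_t=s$, the law of $\xi_t$ has a support $\A$ in the open simplex that does not depend on $s$. By \textbf{B2}, no ratio $\xi_0(i)/\xi_0(j)$ with $i\ne j$ is a.s.\ constant.

Let $[x]_j=(\lfloor2^j\ln x(s)\rfloor)_{s\in S}$. The \emph{pattern} of level $j$ at time $t$ is
\[
\Pi_j(t)=\big([\xi_{t-j}]_j,\dots,[\xi_{t+j}]_j\big).
\]
It takes countably many values, and $\Pi_{j+1}(t)$ determines $\Pi_j(t)$. Almost every letter $x$ satisfies $\P([\xi_0]_j=[x]_j)>0$ for all $j$. Fix a finite set $\A_0$ of such letters on which no ratio $x(i)/x(j)$, $i\ne j$, is constant.

Besides the original model we use an \emph{auxiliary model}. In it the $X_t=\xi_t$ are independent and uniform on $\A=\A_0$, the process $Y$ is constant, and the matrices $M_x$ are unchanged. The rest of this section applies to both models. We call a model \emph{uniform} if it is the auxiliary model, or the original model under \textbf{B3}. We write $\F_t=\sigma(X_u,Y_u:u\le t)$.

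An \emph{environment} on an interval consists of arbitrary letters $x_t$ and positive probability vectors $\alpha_t$ (rows) and $\beta_t$ (columns) such that
\[
\alpha_t\propto\alpha_{t-1}M_{x_t},\qquad \beta_{t-1}\propto M_{x_t}\beta_t .
\]
With $\gamma=C\ln P-q$, taken entrywise, the \emph{score} of a path $s_m^n$ is
\begin{equation}\label{score}
\sum_{t=m+1}^n\big[\gamma(s_{t-1},s_t)+C\ln x_t(s_t)+\ln\alpha_t(s_t)+\ln\beta_t(s_t)\big].
\end{equation}
A path is \emph{admissible} if its score is finite. It is a \emph{geodesic} if, moreover, its score is maximal among the paths with the same first and last state. An infinite path is a geodesic if all its finite parts are.

In the environment with $x_t=\xi_t$, $\alpha_{m-1}=\pi$ and $\beta_n$ uniform, we have $p_t(s|X_m^n)\propto\alpha_t(s)\beta_t(s)$. So a hybrid alignment of $X_m^n$ maximizes (\ref{score}) plus a function of $s_m$. In particular, it is a geodesic.

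Let $\delta(u,v)=\max_{i,j}\ln\frac{u(i)v(j)}{u(j)v(i)}$ be Hilbert's projective metric. For probability vectors it dominates $|\ln u(s)-\ln v(s)|$. For a positive matrix $M$, let $\Delta(M)$ be the $\delta$-diameter of its columns, which equals that of its rows. By Birkhoff's theorem \cite[Chapter 3]{Seneta}, the matrices $M_w$ do not expand $\delta$, and a positive $M$ contracts it by the factor $\tanh(\Delta(M)/4)$. By ergodicity, $\Delta(M_{\xi_1^n})\to0$ and $\Delta(M_{\xi_{-n}^0})\to0$ a.s. In a uniform model, all words over $\A$ satisfy
\begin{equation}\label{forget}
\Delta(M_w)\le K\rho^{|w|}\qquad\text{for }|w|\ge d,\text{ and for }|w|\ge1\text{ if }P>0.
\end{equation}
Hence a double-sided sequence of letters determines a unique environment on $\mathbb Z$, the \emph{double-sided environment}. This holds almost surely, and for every sequence in a uniform model. Its $\alpha_t$ depends on $\xi_{-\infty}^t$ and its $\beta_t$ on $\xi_{t+1}^\infty$. Let $\nu_y$ be the law of this $\beta_0$ given $Y_0=y$.

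If two environments on $[-j,j]$ have the same pattern $\Pi_j(0)$, then changing one letter at a time gives
\begin{equation}\label{sens}
\delta(\alpha_t,\alpha'_t)\le\Delta(M_{x_{-j+1}^t})+4j2^{-j},\qquad
\delta(\beta_t,\beta'_t)\le\Delta(M_{x_{t+1}^j})+4j2^{-j}.
\end{equation}

\subsection{The limit variety}

We identify nonzero vectors with points of the complex projective space $\mathbb{CP}^{d-1}$, and call the basis vectors $e_s$ \emph{vertices}. Let $\beta_w$ be the Perron vector of $M_w$. Let $\Lambda$ be the closure of the set of all $\beta_w$, where $w$ runs over the nonempty words over $\A$, and let $\VV$ be the Zariski closure of $\Lambda$.

The columns of $M_w^n$ converge to $\beta_w$, and the Perron vector of a matrix lies in the cone of its columns. It follows that $M_x\Lambda\subset\Lambda$ for $x\in\A$, and that every $\nu_y$ has support $\Lambda$.

Let $G$ be the Zariski closure in $GL_d(\mathbb C)$ of the group generated by the $M_x$, $x\in\A$. Its identity component $G^0$ is a normal subgroup of finite index. We use two standard facts \cite{Borel,BQ}: an algebraic group acting on a variety has a closed orbit, and the Zariski closure of a subsemigroup of $GL_d(\mathbb C)$ is a group.

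Let $\mathcal E$ be the finite set of irreducible components of $\VV\cap\{z(1)\cdots z(d)=0\}$.

\begin{lemma}\label{variety}
\begin{description}
\item[a)] There is a diagonal matrix $\tau$ with distinct positive diagonal entries such that $\tau^\zeta\in G^0$ for all $\zeta\in\mathbb R$.
\item[b)] $G$ preserves $\VV$, and $G^0$ acts transitively on it. Thus $\VV$ is a connected complex manifold. No ratio $z(i)/z(j)$, $i\ne j$, is constant on $\VV$.
\item[c)] Every $E\in\mathcal E$ contains a vertex, and $M_wE\notin\mathcal E$ for every nonempty word $w$.
\end{description}
\end{lemma}

\begin{proof}
a) The group $G$ contains $M_{x'}^{-1}M_x=\diag(x/x')$. The additive group generated by the vectors $\ln(x/x')$ lies in none of the hyperplanes $\{u(i)=u(j)\}$. A generic integer combination therefore avoids all of them, and this gives $\tau\in G$. For a polynomial $Q$ vanishing on $G$, the function $Q(\tau^\zeta)$ is a linear combination of real exponentials with infinitely many real zeros. So it is identically zero. Thus the connected group $\{\tau^\zeta\}$ lies in $G$, and hence in $G^0$.

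b) We have $M_x\VV\subset\VV$. Equality holds because the decreasing chain of varieties $M_x^n\VV$ stabilizes. So $G$ preserves $\VV$. Let $O\subset\VV$ be a closed $G^0$-orbit and $z\in O$. Then $O$ contains $\lim_n\tau^nz$, which is a vertex $e_s$. Some power of each $M_w$ lies in $G^0$, so $O$ contains $\lim_nM_w^ne_s=\beta_w$. Hence $O=\VV$. Finally, $\VV$ contains positive vectors, and $\tau$ multiplies $z(i)/z(j)$ by a constant different from one.

c) The matrix $\tau$ permutes $\mathcal E$, so a power of $\tau$ fixes $E$. Hence $E$ contains a vertex, and its linear span is a coordinate subspace $\mathbb C^I$ with $0<|I|<d$. If $M_wE\in\mathcal E$, then $M_w\mathbb C^I$ is a coordinate subspace of dimension $|I|$. But by \textbf{B1}, the columns of $M_w$ indexed by $I$ have nonzero entries in more than $|I|$ rows.
\end{proof}

The following functions describe how a difference of scores depends on the future. Let $\sL=(x_t)_{t\le0}$ be a sequence in $\A$. Let $\mathbf n=(n_t)_{t\le0}$ be vectors in $\{-1,0,1\}^S$, each with sum zero. Put $m_t=M_{x_{t+1}}\cdots M_{x_0}$, with $m_0$ the identity, and let $\ell_t^s$ be row $s$ of $m_t$, scaled to a probability vector. Define
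\begin{equation}\label{F}
\chi_t(z)=\prod_sz(s)^{n_t(s)},\qquad F(z)=\prod_{t\le0}\prod_s(\ell_t^sz)^{n_t(s)}.
\end{equation}
The $t$-th factor of $F$ is a constant multiple of $\chi_t(m_tz)$. If only finitely many $n_t$ are nonzero, $F$ is a rational function. In a uniform model we allow any $\mathbf n$. Then (\ref{forget}) gives $\ell_t^s=\alpha_\sL+O(\rho^{|t|})$, where $\alpha_\sL$ is the vector $\alpha_0$ determined by $\sL$. So the $t$-th factor is $1+O(\rho^{|t|})$, locally uniformly on $\{\alpha_\sL z\ne0\}$, and $F$ is meromorphic on that set.

\begin{lemma}\label{zeros}
Suppose that $\chi_t$ is not constant on $\VV$. Then there is $E_t\in\mathcal E$ such that the restriction of $F$ to $\VV$ has a zero along the hypersurface $Z_t=m_t^{-1}E_t$. The hypersurfaces $Z_t$ are distinct for distinct $t$. In particular, $F$ is not constant on any nonempty open subset of $\VV$.
\end{lemma}

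\begin{proof}
A nonconstant rational function on a connected projective manifold has a zero along some hypersurface. For $\chi_t$, this is some $E_t\in\mathcal E$. The zeros and poles of the $u$-th factor of $F$ belong to $m_u^{-1}\mathcal E$. By Lemma \ref{variety}\,c), these families are disjoint for distinct $u$, so the zero is not cancelled. In the infinite case we must also check that $Z_t\not\subset\{\alpha_\sL z=0\}$. This holds because $E_t$ contains a vertex and $\alpha_\sL m_t^{-1}\propto\alpha_t$ is positive. The last claim follows from the identity theorem, since the complement of a hypersurface in $\VV$ is connected.
\end{proof}

The next lemma passes from a limit set to its Zariski closure. It is proved in the Appendix.

\begin{lemma}\label{density}
Let $A$ be an invertible linear map of a finite-dimensional complex space. Suppose it has a simple eigenvalue whose modulus exceeds that of all the others, with eigenline $z_*$. Let $\Sigma$ be a subset of the projective space such that $A\Sigma\subset\Sigma$ and $A^nz\to z_*$ for all $z\in\Sigma$. If a function holomorphic near $z_*$ vanishes on $\Sigma$ near $z_*$, then it vanishes on the Zariski closure of $\Sigma$ near $z_*$.
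\end{lemma}

\subsection{Ties and near ties}

\begin{proposition}\label{ties}
Let $F$ be as in (\ref{F}), with $\chi_0$ not constant on $\VV$.
\begin{description}
\item[a)] If only finitely many $n_t$ are nonzero, then $\nu_y(\ln F=u)=0$ for all $y$ and $u\in\mathbb R$.
\item[b)] Let the model be uniform. If $\A$ is not compact, assume also that $\chi_0(z)=z(i)/z(j)$. Then
\[
\nu_y\big(|\ln F-u|\le\e\big)\le K\e^c\qquad\text{for all }\e>0,
\]
where $K$ and $c$ do not depend on $\sL$, $\mathbf n$, $u$ or $y$.
\end{description}
\end{proposition}

\begin{proof}
Part b) is proved in the Appendix. For a), by Lemma \ref{zeros} it suffices to show that $\nu_y(Q=0)=0$ for every homogeneous polynomial $Q$ that does not vanish identically on $\VV$. Consider the forms of the same degree as $Q$, modulo those vanishing on $\VV$. On the unit sphere of this finite-dimensional space, $Q'\mapsto\min_y\nu_y(Q'\ne0)$ is positive and lower semicontinuous. So it is at least some $\eta>0$. Since $M_w\VV=\VV$,
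\[
\P\big(Q(\beta_0)=0\,|\,\F_n\big)=\nu_{Y_n}\big(Q\circ M_{\xi_1^n}=0\big)\le1-\eta\qquad\text{for all }n\ge1.
\]
L\'evy's zero-one law gives $\P(Q(\beta_0)=0)=0$.
\end{proof}

\begin{corollary}\label{noties}
In the double-sided environment, almost surely, distinct admissible paths on the same finite interval and with the same endpoints have distinct scores.
\end{corollary}

\begin{proof}
Fix two such paths and let $t$ be the last time at which they differ. After shifting $t$ to zero, their score difference is $\ln F(\beta_0)-u$, where $F$ and $u$ are $\F_0$-measurable and $\chi_0(z)=z(i)/z(j)$. Apply Proposition \ref{ties}\,a) conditionally on $\F_0$.
\end{proof}

\section{Convergence of the optimal risk}\label{sec:risk}

In this section none of \textbf{B1}--\textbf{B3} is assumed. We use the following consequence of the ergodic theorem. Suppose that, for each $k\ge0$, $\{e_t^{(k)}\}$ is a stationary coding of $(X,Y)$, that $e_t^{(k)}\downarrow0$ as $k\to\infty$, and that $Ee_0^{(0)}<\infty$. Then
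\begin{equation}\label{cesaro}
\frac1n\sum_{t=1}^ne_t^{(\min(t-1,n-t))}\to0\qquad\text{a.s. and in }L_1.
\end{equation}
Indeed, the upper limit is at most $Ee_0^{(k)}$ for each $k$.

Smoothing probabilities may be zero or very small. The next lemma controls them without any forgetting estimate.

\begin{lemma}\label{inf}
Almost surely, $p_0(\cdot|X_{-i}^j)\to p_0^*$ as $i,j\to\infty$. Moreover, $\underline p(s)=\inf_{i,j\ge0}p_0(s|X_{-i}^j)$ satisfies $E\,\underline p(Y_0)^{-\theta}<\infty$ for every $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
Consider the martingales $a_i(s)=\P(Y_0=s|X_{-i}^0)$ and $b_j(s)=\P(Y_0=s|X_1^j)$, with $b_0=\pi$. By conditional independence,
\begin{equation}\label{ab}
p_0(s|X_{-i}^j)=\frac{a_i(s)b_j(s)/\pi(s)}{\sum_{s'}a_i(s')b_j(s')/\pi(s')}\ge(\min\pi)\,a_i(s)b_j(s).
\end{equation}
Stopping at the first $i$ with $a_i(s)<\e$ gives $\P(Y_0=s,\ \inf_ia_i(s)<\e)\le\e$. The same holds for $b_j$. Given $Y_0$, the two infima are independent, and the moment bound follows. In particular the denominator in (\ref{ab}) has a positive limit. So the double limit exists, and taking $i=j$ identifies it as $p_0^*$.
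\end{proof}

\begin{theorem}\label{main1}
For every HMM as in Subsection 1.1 and every risk (\ref{risk}), there is a finite constant $R$ such that
\[
R(X^n)\to R\qquad\text{a.s. and in }L_1.
\]
In particular, $\R_C(X^n)$ converges for every $C\ge0$.
\end{theorem}

\begin{proof}
We have $0\le-E\ln f_{Y_0}(X_0)<\infty$, because $f_s\le1$ and the reference measure is finite. Also, $p(X^{m+n})\le p(X^m)p(X_{m+1}^{m+n})/\min\pi$, and $p(X^n)$ lies between the joint likelihood of $(X^n,Y^n)$ and $1$. By Kingman's theorem, $-\frac1n\ln p(X^n)$ converges a.s.\ and in $L_1$ to a finite constant $H_X$.

For a probability vector $p$ put
\[
g_t(s,p)=C_0\sum_al(a,s)p(a)-C_1\ln p(s)-C\ln f_s(X_t)\in[0,\infty].
\]
This is continuous in $p$. Up to a bounded term, $nR(X^n)=T_n+C\ln p(X^n)$, where
\[
T_n=\min_{s^n}\Big[\sum_{t=1}^ng_t\big(s_t,p_t(\cdot|X^n)\big)+\sum_{t=2}^n(q-C\ln P)(s_{t-1},s_t)\Big].
\]
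Define $T_n^*$ in the same way, with $p_t^*$ in place of $p_t(\cdot|X^n)$. All the terms are nonnegative, so $T_n^*$ is superadditive. Taking $s^n=Y^n$ shows that $ET_n^*\le Kn$. By Kingman's theorem, $T_n^*/n\to\lambda=\sup_mET_m^*/m<\infty$ a.s. We show that $T_n/n\to\lambda$.

\emph{Lower bound.} Define $T_m^{(k)}$ like $T_m$, but with the costs $\inf_{i,j\ge k}g_t(s,p_t(\cdot|X_{t-i}^{t+j}))$. Divide $[k+1,n-k]$ into intervals of length $m$, discard the remainder, and minimize on each interval separately. Since $(X,Y)$ is mixing, the ergodic theorem gives $\liminf T_n/n\ge ET_m^{(k)}/m$. By Lemma \ref{inf}, $T_m^{(k)}\uparrow T_m^*$ as $k\to\infty$. Hence $\liminf T_n/n\ge\lambda$.

\emph{Upper bound.} Fix $\theta\in(0,1)$ and put
\[
e_t^{(k)}=\max_{s:\,g_t(s,p^*_t)<\infty}\ \sup_{i,j\ge k}\Big[\theta g_t\big(s,p_t(\cdot|X_{t-i}^{t+j})\big)-g_t(s,p_t^*)\Big]^+.
\]
By Lemma \ref{inf}, $e_t^{(k)}\downarrow0$. The same lemma shows that
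\[
e_0^{(0)}\le C_0\max l+C_1\ln\sum_{s:\,p_0^*(s)>0}p_0^*(s)\underline p(s)^{-\theta}
\]
is integrable, since the sum equals $E[\underline p(Y_0)^{-\theta}|X]$. Evaluate the objective of $T_n$ at a minimizer for $T_n^*$. By (\ref{cesaro}), $\theta T_n\le T_n^*+o(n)$ a.s. Letting $\theta\uparrow1$ gives $\limsup T_n/n\le\lambda$.

Finally, taking $s^n=Y^n$ and using Lemma \ref{inf} bounds $T_n/n$ by an ergodic average of an integrable function. So $T_n/n$ is uniformly integrable and converges in $L_1$.
\end{proof}

\section{Regenerativity}\label{sec:reg}

\subsection{Gates}

A \emph{gate of width $k$} is a pattern $\mathcal U$ of some level $N_0$, together with a set $\Gamma$ of $k$ states, that has the following property: in every environment on $[-N_0,N_0]$ with pattern $\mathcal U$, every geodesic on $[-N_0,N_0]$ is in $\Gamma$ at time $0$. A gate of width one is a \emph{barrier}. Two paths are \emph{disjoint} if they differ at every time.

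\begin{lemma}\label{gate}
There are $k\ge1$ and a gate of width $k$ whose pattern has positive probability in both models. Moreover, the environment of every sequence in $\A_0^{\mathbb Z}$ has $k$ pairwise disjoint double-sided geodesics.
\end{lemma}

\begin{proof}
Consider the auxiliary model. A double-sided geodesic exists by compactness. By Corollary \ref{noties}, a finite geodesic is a.s.\ determined by its endpoints. So there are at most $d^2$ double-sided geodesics, and their number $k$ is constant by ergodicity. Also, the times at which two of them agree form an interval. The finite endpoints of these intervals form a finite stationary random subset of $\mathbb Z$, which must be empty. Hence the $k$ geodesics are disjoint.

Every sequence in $\A_0^{\mathbb Z}$ is a limit of typical ones, and the scores are continuous in the sequence. Limits of disjoint geodesics are disjoint geodesics, so the last claim follows.

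Now fix a typical sequence, and let $\Gamma$ be the set of states of its $k$ geodesics at time $0$. By compactness there is an $n$ such that every geodesic on $[-n,n]$ is in $\Gamma$ at time $0$. These geodesics are strict maximizers. By (\ref{sens}), for large $N_0$ they are the same in all environments with the same pattern $\Pi_{N_0}(0)$. This pattern is a gate. It has positive probability in the original model by the choice of $\A_0$.
\end{proof}

We show in Section \ref{sec:barrier} that $k=1$. That proof uses regenerativity, so we now treat two cases together:
\begin{description}
\item[(I)] the original model, assuming that $k=1$;
\item[(II)] the auxiliary model, with any $k$.
\end{description}
Call $t$ a \emph{gate time} if $\Pi_{N_0}(t)=\mathcal U$. A \emph{cell} is an interval $[m,n]$ between consecutive gate times. A \emph{bundle} on it is a set of $k$ disjoint admissible paths that start and end in $\Gamma$, and its score is the sum of their scores. Bundles exist on every cell: restrict $k$ disjoint double-sided geodesics to it.

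On each cell choose the best bundle in the double-sided environment, breaking ties by a fixed shift-invariant order. These bundles join into $k$ disjoint double-sided paths. Let $W_t$ be the set of their $k$ transitions from time $t-1$ to time $t$. In case (I), denote the single path by $V=\{V_t\}$.

Let $[m,n]$ be the cell with $m<t\le n$. Define $J_t$ as the least $j$ such that $[m-N_0,n+N_0]\subset[t-j,t+j]$ and $\Pi_j(t)$ \emph{determines} the best bundle on $[m,n]$. In case (I), this means that one path is the unique best one in all environments with this pattern. In case (II), it means that all sequences in $\A_0^{\mathbb Z}$ with this pattern have the same best bundle. In both cases, $\Pi_j(t)$ tells whether $J_t\le j$, and if so it determines $J_t$ and $W_t$.

\begin{lemma}\label{radius}
We have $J_0<\infty$ a.s. In a uniform model, $\P(J_0>j)\le Ke^{-cj}$.
\end{lemma}

\begin{proof}
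Finiteness in case (I) follows from Corollary \ref{noties} and (\ref{sens}). Now let the model be uniform. Fix $m<n$ and two distinct bundles on $[m,n]$. Let $n_t$ be the difference of the indicator vectors of the sets they occupy at time $t$. With $\chi_t$ as in (\ref{F}) and $\hat\alpha_t=(\alpha_{t-1}P)^\top$, the difference of their scores is
\[
D=\sum_{t=m+1}^n\ln\chi_t(\beta_t)+\sum_{t=m+1}^n\ln\chi_t(\hat\alpha_t)+(\text{a function of }\xi_{m+1}^n).
\]
We claim that either
\begin{equation}\label{small}
\P(|D|\le\e)\le K^{n-m}\e^c\qquad\text{for all }\e>0,
\end{equation}
or we are in case (II) and $D$ is a function of $\xi_{m+1}^n$ alone.

Suppose some $\chi_t$ is not constant on $\VV$, and let $t$ be the last such time. Given $\F_t$, we have $D=\ln F(\beta_t)-u$ with $F$ as in Proposition \ref{ties}. In case (I) such a $t$ always exists, the two paths agree after $t$, and $u$ is $\F_t$-measurable. In case (II), $u$ takes at most $|\A_0|^{n-m}$ values given $\F_t$. Proposition \ref{ties}\,b) gives (\ref{small}).

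Otherwise we are in case (II) and the first sum is constant. The recursion $\hat\alpha_{t+1}\propto P^\top\diag(\xi_t)\hat\alpha_t$ is that of $\beta_t$ with time reversed and $P$ replaced by $P^\top$. For the auxiliary model, Proposition \ref{ties} uses only nonnegativity and \textbf{B1}, and not the row sums of $P$. So the same argument applies to the second sum. Either (\ref{small}) holds, or that sum is constant too. This proves the claim.

Fix $\eta\in(0,1/4)$. The gate pattern has positive probability from every state of $Y$. So the cell of time $0$ lies in $[-\eta j,\eta j]$ outside an event of probability $Ke^{-c\eta j}$. There are at most $Ke^{K\eta j}$ pairs of bundles on subintervals of $[-\eta j,\eta j]$. By (\ref{forget}) and (\ref{sens}), the pattern $\Pi_j(0)$ determines each of their differences $D$ up to an error $K\rho^j$, with $K$ and $\rho$ independent of $\eta$. In case (II), for large $j$, it determines the letters exactly. Hence, by the claim,
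\[
\P(J_0>j)\le Ke^{-c\eta j}+Ke^{K\eta j}\rho^{cj}
\]
for large $j$. Choose $\eta$ small.
\end{proof}

\subsection{Cuts}

Let the model be uniform. By Lemma \ref{radius}, for some $N$ the event that $J_t\le\max(N,|t|-1)$ for all $t$ has positive probability. Choose a state $y_0$ and a pattern $\mathcal M$ of level $2N$ that occur at time $0$ together with this event with positive probability. Call $u$ a \emph{cut} if
\begin{equation}\label{cut}
Y_u=y_0,\qquad \Pi_{2N}(u)=\mathcal M,\qquad J_t\le\max(N,|t-u|-1)\quad\text{for all }t\in\mathbb Z.
\end{equation}
Let $S_0<S_1<\cdots$ be the positive cuts. The \emph{cycles} are the parts of the process $(X,Y,W)$ on the intervals $(S_i,S_{i+1}]$.

\begin{proposition}\label{regen}
In a uniform model, the cycles are i.i.d.\ and independent of $S_0$ and of the process up to $S_0$. Their length is aperiodic and has an exponential tail. Within a cycle, $W$ is a function of the letters of that cycle.
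\end{proposition}

\begin{proof}
For $|t|\le N$, the pattern $\Pi_N(t)$ is determined by $\Pi_{2N}(0)$. For $t>N$, the pattern $\Pi_{t-1}(t)$ depends only on $\xi_1^\infty$, and symmetrically for $t<-N$. Hence
\[
\{0\text{ is a cut}\}=\{Y_0=y_0\}\cap B^-\cap B^+,\qquad B^-\in\sigma(\xi_{-\infty}^0),\quad B^+\in\sigma(\xi_1^\infty).
\]
On this event, $(J_t,W_t)$ is a function of $\xi_1^\infty$ for $t\ge1$, and of $\xi_{-\infty}^0$ for $t\le0$.

Suppose $0$ is a cut and $u\ge1$. The conditions on $J_t$, $t\le0$, in (\ref{cut}) then hold automatically, and $\Pi_{2N}(u)$ is determined by $\mathcal M$ and $\xi_1^\infty$. So the later cuts are functions of $(X,Y)_1^\infty$. In the same way, the earlier cuts are functions of $(X,Y)_{-\infty}^0$. By the Markov property, given a cut at $0$, the past and the future of $(X,Y,W)$ and of the set of cuts are independent. Under this conditioning the sequence of cycles is also stationary, so it is i.i.d. Applying the same independence at the time $u$ on the event $\{S_0=u\}$ proves the first claim.

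If $t$ lies in a cycle, then by (\ref{cut}) at its two ends either $J_t\le N$, or $[t-J_t,t+J_t]$ lies inside the cycle. Either way, $W_t$ is determined by the letters of the cycle and the fixed pattern $\mathcal M$.

For the tail we use Kendall's argument \cite{Kendall}. Let $u_\infty=\P(0\text{ is a cut})$ and $u_n=\P(n\text{ is a cut}\,|\,0\text{ is a cut})$. Keeping only the conditions with $|t-u|\le n/6$ in (\ref{cut}) changes that event by a set of probability at most $Ke^{-cn}$. For large $n$, the new event depends only on the coordinates within distance $n/3$ of $u$. Since $Y$ mixes exponentially fast, $|u_n-u_\infty|\le Ke^{-cn}$. This implies aperiodicity.

It also implies that $\psi(z)=(1-z)\sum_nu_nz^n$ is holomorphic on a disc of radius larger than one, with $\psi(1)=u_\infty>0$. Let $\phi$ be the generating function of the cycle length. The renewal equation gives $\psi=(1-z)/(1-\phi)$, so $|\psi(z)|\ge|1-z|/2$ for $|z|\le1$. Thus $\psi$ has no zero in the closed unit disc, and $\phi=1-(1-z)/\psi$ extends holomorphically beyond it.
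\end{proof}

\section{Existence of barriers}\label{sec:barrier}

\begin{proposition}\label{barrier}
In Lemma \ref{gate}, $k=1$.
\end{proposition}

\begin{proof}
We work in the auxiliary model and suppose that $k\ge2$.

\medskip\noindent\emph{Step 1: a large semigroup of blocks.} At every cut the $k$ paths occupy the same set of states, since this set is determined by $\mathcal M$. So each cycle induces a permutation of that set. A \emph{block} is a finite concatenation of cycles of positive probability that induces the identity permutation.

Let $\mathcal G$ be the group generated by the $M_x$, $x\in\A_0$, and let $\mathcal H$ be the subgroup generated by the matrices of the blocks. Given a cut at $0$, the cuts at which the accumulated permutation is the identity form a renewal process with finite mean. Hence
\[
\liminf_n\frac1n\sum_{j=1}^n\P(M_{\xi_1^j}\in\mathcal H)>0.
\]
Let $T$ be the average of the translations by the $M_x$ on $\ell^2(\mathcal G/\mathcal H)$. The $j$-th probability above equals $\langle T^j1_{\mathcal H},1_{\mathcal H}\rangle$. By the mean ergodic theorem, $T$ has a nonzero fixed vector. By strict convexity of the norm, this vector is fixed by every translation, so it is constant. Thus $\mathcal H$ has finite index in $\mathcal G$, and it is therefore finitely generated.

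Choose a finite set $\mathcal W$ of blocks whose matrices generate $\mathcal H$. Let $\Sigma$ be the semigroup generated by these matrices. Its Zariski closure is a subgroup of finite index in $G$, so it contains $G^0$.

Let $\sL$ and $\sR$ denote left-infinite and right-infinite sequences of blocks from $\mathcal W$. They determine a forward vector $\alpha_\sL$ and a backward vector $\beta_\sR$. We shall use the following fact:
\begin{equation}\label{baire}
\text{neither }\{\alpha_\sL\}\text{ nor }\{\beta_\sR\}\text{ is covered by countably many complex hyperplanes.}
\end{equation}
Suppose that $\{\beta_\sR\}$ is so covered. By Baire's theorem, a cylinder of sequences $\sR$ is mapped into one hyperplane. The matrices are invertible, so all the $\beta_\sR$ lie in one hyperplane. But their span is invariant under $\Sigma$, hence under $\tau\in G^0$, so it is a coordinate subspace. It contains a positive vector, so it is the whole space. This is a contradiction. The argument for $\{\alpha_\sL\}$ is the same.

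\medskip\noindent\emph{Step 2: an identity on the semigroup.} Every $\omega\in\mathcal W^{\mathbb Z}$ gives, by concatenation, a sequence of letters and $k$ disjoint paths. These paths form the best bundles of that sequence. Indeed, each finite part of $\omega$ occurs with positive probability as a run of consecutive cycles, and $J_t$ is at most $N$ plus the length of the cycle containing $t$.

Let $m<n$ be gate times of $\omega$, and let $H$ be the highest score of a path on $[m,n]$. The finite summands in (\ref{score}) are bounded, and $P^d>0$. By modifying a best path near its two ends, we see that every geodesic on $[m,n]$ has score at least $H-K$. The $k$ disjoint geodesics of Lemma \ref{gate} form a bundle on every cell. So our $k$ paths have total score at least $k(H-K)$ on $[m,n]$, and each has score in $[H-kK,H]$.

Fix two of the states occupied at a cut, and let $a$ and $b$ be the paths that pass through them at the ends of the blocks. Let $D(\omega)$ be the score of $a$ minus the score of $b$ on the block $\omega_0$. By (\ref{forget}), $D$ is H\"older continuous. By the previous paragraph, its sum over every periodic orbit of the shift $\theta$ is zero. Liv\v sic's theorem \cite[Proposition 3.7]{PP} says that such a function on a full shift has the form $D=U\circ\theta-U$ with $U$ continuous.

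For a sequence $\sL$, let $F_\sL$ be the function (\ref{F}) with $n_t=e_{a_t}-e_{b_t}$. For a sequence $\sR$ with letters $x_1,x_2,\dots$, let $v_t^s$ be column $s$ of $M_{x_1^t}$, scaled to a probability vector. For row vectors $y$ put
\[
F_\sR^*(y)=\prod_{t\ge1}\frac{yv_t^{a_t}}{yv_t^{b_t}}.
\]
Like (\ref{F}), this function is meromorphic on $\{y\beta_\sR\ne0\}$.

Fix $\sL,\sL',\sR,\sR'$ and a finite sequence $w$ of blocks from $\mathcal W$, and put $h=M_w$. Sum $D$ over the blocks $-n,\dots,n$ of the four sequences $\sL w\sR$, $\sL w\sR'$, $\sL'w\sR$, $\sL'w\sR'$, with the signs $+,-,-,+$. Since $D=U\circ\theta-U$ with $U$ uniformly continuous, the result tends to zero as $n\to\infty$. On the other hand, every term of (\ref{score}) that does not depend on both outer sequences cancels. Only the $\beta$-terms to the left of $w$ and the $\alpha$-terms to the right of $w$ remain. With $F=F_\sL/F_{\sL'}$ and $F^*=F_\sR^*/F_{\sR'}^*$ we obtain
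\begin{equation}\label{identity}
\frac{F(h\beta_\sR)}{F(h\beta_{\sR'})}\cdot\frac{F^*(\alpha_\sL h)}{F^*(\alpha_{\sL'}h)}=1\qquad\text{for all }h\in\Sigma.
\end{equation}

\medskip\noindent\emph{Step 3: continuation to the group.} Take a positive matrix $g\in\Sigma\cap G^0$. The linear map $h\mapsto ghg$ on $d\times d$ matrices preserves $\Sigma$ and has a simple dominant eigenvalue. Its eigenline $h_*$ is the projective limit of $g^n$, a positive matrix of rank one, and it attracts every point of $\Sigma$. The left side of (\ref{identity}) is homogeneous of degree zero in $h$ and holomorphic near $h_*$. By Lemma \ref{density}, (\ref{identity}) holds for all $h\in G^0$ projectively close to $h_*$. These $h$ form an open set, which contains $g^n$ for large $n$.

Let $G'$ be the set of $h\in G^0$ at which $\alpha_\sL h\beta_\sR$, $\alpha_\sL h\beta_{\sR'}$, $\alpha_{\sL'}h\beta_\sR$ and $\alpha_{\sL'}h\beta_{\sR'}$ are all nonzero. It is a nonempty Zariski open subset of $G^0$, so it is connected. Thus (\ref{identity}) holds on $G'$ as an identity of meromorphic functions.

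\medskip\noindent\emph{Step 4: a zero that is not cancelled.} Fix $\sL$ and $\sR$. Since $a_t\ne b_t$ for all $t$, Lemma \ref{zeros} gives distinct hypersurfaces $Z_t=m_t^{-1}E_t$, $t\le0$, along which $F_\sL$ has zeros. Choose a vertex $e_{s_t}\in E_t$ and put $z_t=m_t^{-1}e_{s_t}\in Z_t$. Let $z_\infty$ be a limit point of $z_t$ as $t\to-\infty$. By (\ref{baire}) we can choose $\sL'$ such that
\begin{equation}\label{choice}
\alpha_{\sL'}z_\infty\ne0,\qquad \alpha_{\sL'}m_t^{-1}e_s\ne0\quad\text{for all }t\le0,\ s\in S.
\end{equation}
The second condition also holds for $\alpha_\sL$, because $\alpha_\sL m_t^{-1}$ is positive.

On a neighbourhood of $z_\infty$, all but finitely many factors of $F_{\sL'}$ are holomorphic and nonzero. The remaining factors have zeros and poles along finitely many hypersurfaces. Fix $t$ such that $z_t$ lies in this neighbourhood and $Z_t$ is none of those hypersurfaces. Then $F$ is meromorphic on $\VV$ near $z_t$ and has a zero along $Z_t$. In particular,
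\begin{equation}\label{notunit}
|F|\text{ is not bounded away from zero on any neighbourhood of }z_t\text{ in }\VV.
\end{equation}

By Lemma \ref{variety}\,b), there is $h_0\in G^0$ with $h_0\beta_\sR=z_t$. For real $\zeta$ put $h_\zeta=m_t^{-1}\tau^\zeta m_th_0$. Then $h_\zeta\in G^0$, and $h_\zeta\beta_\sR=z_t$ because $\tau$ fixes the vertices. For $\alpha\in\{\alpha_\sL,\alpha_{\sL'}\}$ and $v\ne0$,
\[
\alpha h_\zeta v=\sum_s(\alpha m_t^{-1})(s)\,\tau(s,s)^\zeta\,(m_th_0v)(s).
\]
By (\ref{choice}), this is a nontrivial combination of distinct real exponentials, so it has finitely many real zeros. Choose $\zeta$ such that it is nonzero for both $\alpha$, for $v=\beta_\sR$, and for every column $v$ of every $M_w$ with $w$ a word over $\A_0$. These are countably many conditions.

Finally, use (\ref{baire}) to choose $\sR'$ such that $h_\zeta\beta_{\sR'}$ is annihilated neither by $\alpha_\sL$, nor by $\alpha_{\sL'}$, nor by any of the rows $\ell_u^s$ belonging to $\sL$ or $\sL'$.

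Now $h_\zeta\in G'$, and the three functions $F(h\beta_{\sR'})$, $F^*(\alpha_\sL h)$ and $F^*(\alpha_{\sL'}h)$ are holomorphic and nonzero at $h_\zeta$. By (\ref{identity}), $|F(h\beta_\sR)|$ is bounded away from zero near $h_\zeta$. The orbit map $h\mapsto h\beta_\sR$ from $G^0$ to $\VV$ is open and sends $h_\zeta$ to $z_t$. This contradicts (\ref{notunit}).
\end{proof}

\section{Infinite hybrid alignment and its risks}\label{sec:main}

By Proposition \ref{barrier}, case (I) of Section \ref{sec:reg} applies. Fix $C\in[0,\infty)$, $q_0$ and $q$. Let $v(X_m^n)$ be a hybrid alignment of $X_m^n$, with ties broken in any way, and write $\tilde V^n=v(X^n)$.

\begin{theorem}\label{main2}
Assume \textup{\textbf{B1}} and \textup{\textbf{B2}}.
\begin{description}
\item[a)] Almost surely, for every $t\ge1$ the state $\tilde V_t^n$ is the same for all large $n$.
\item[b)] There is a stationary coding $\{(V_t,J_t)\}$ of $X$, with $J_t<\infty$, such that $v_t(X_m^n)=V_t$ whenever $m\le t-J_t$ and $n\ge t+J_t$. The event $\{J_t\le j\}$ depends only on $X_{t-j}^{t+j}$.
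\item[c)] For every loss function $l$, both $\frac1n\sum_{t=1}^nl(Y_t,\tilde V_t^n)$ and $R_1(\tilde V^n|X^n)$ converge to $El(Y_0,V_0)$. If $E\kappa(\xi_0)<\infty$, then $\R_1(\tilde V^n|X^n)\to-E\ln p_0^*(V_0)$. If in addition $C>0$, then
\[
\R_\infty(\tilde V^n|X^n)\to-E\ln\big[P(V_0,V_1)f_{V_1}(X_1)\big]-H_X.
\]
All these limits hold a.s.\ and in $L_1$.
\end{description}
\end{theorem}

\begin{proof}
a) Let $u>\max(t,N_0)$ be a gate time. For $n\ge u+N_0$, the alignment passes through the single state of $\Gamma$ at time $u$. Among the paths $s^u$ ending in that state, its first $u$ states maximize
\[
C\ln[\pi(s_1)\xi_1(s_1)]-q_0(s_1)+\ln[\alpha_1(s_1)\beta_1(s_1)]+(\text{score of }s^u)
\]
in the environment with $\alpha_0=\pi$ and $\beta_n$ uniform. As $n\to\infty$, the vectors $\beta_1,\dots,\beta_u$ converge to their double-sided values, and nothing else changes. By the argument of Corollary \ref{noties}, the limiting values of distinct admissible paths are a.s.\ distinct. So the maximizer is eventually constant.

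b) Take $V_t$ and $J_t$ from Section \ref{sec:reg}. The alignment $v(X_m^n)$ is a geodesic in an environment that has the pattern $\Pi_{J_t}(t)$. So it passes through $\Gamma$ at both ends of the cell of $t$, and between them it follows the path determined by this pattern.

c) Each risk is an average over $t$ of terms involving $Y_t$, $\xi_t$, $\tilde V_{t-1}^n$, $\tilde V_t^n$ and $p_t(\cdot|X^n)$. For $\R_\infty$ there is also the term $\frac1n\ln p(X^n)$, which tends to $-H_X$. By the proof of b) and Lemma \ref{inf}, the $t$-th term approaches its stationary version, formed with $V$ and $p_t^*$, as $\min(t-1,n-t)\to\infty$. The terms are bounded in the case of $l$. For the logarithmic risks they are dominated by $K+\sum_{|u-t|\le d}\kappa(\xi_u)$. Indeed, $p_t(s|X^n)\ge\alpha_t(s)\beta_t(s)$ and $P^d>0$, and for $C>0$ the alignment uses only transitions of positive probability. Now apply (\ref{cesaro}) and the ergodic theorem.
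\end{proof}

\begin{theorem}\label{main3}
Assume \textup{\textbf{B1}}--\textup{\textbf{B3}}. There are an integer $N$ and a renewal process $\{S_i\}_{i\ge0}$ with the following properties.
\begin{description}
\item[R1] The process $(X,Y,V)$ is regenerative with respect to $\{S_i\}$, with i.i.d.\ cycles. The cycle length is aperiodic and has an exponential tail.
\item[R2] The part of $V$ on $(S_i,S_{i+1}]$ is a function of the observations in that interval. If $N\le S_i<S_j\le n-N$, then $\tilde V_t^n=V_t$ for all $t\in(S_i,S_j]$.
\item[R3] For every loss function $l$, with $R_1=El(Y_0,V_0)$,
\[
\frac1{\sqrt n}\sum_{t=1}^n\big(l(Y_t,\tilde V_t^n)-R_1\big)\Rightarrow\mathcal N(0,\sigma^2),\qquad
\sigma^2=\frac{E\big[\sum_{t=S_0+1}^{S_1}(l(Y_t,V_t)-R_1)\big]^2}{E(S_1-S_0)}.
\]
\end{description}
In particular, the PMAP-process is regenerative.
\end{theorem}

\begin{proof}
Property \textbf{R1} and the first part of \textbf{R2} are Proposition \ref{regen}. For $t\in(S_i,S_j]$, condition (\ref{cut}) gives $[t-J_t,t+J_t]\subset[S_i+1-N,S_j+N]$. So the second part of \textbf{R2} follows from Theorem \ref{main2}\,b).

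By Lemma \ref{radius}, the expected number of $t\le n$ with $\tilde V_t^n\ne V_t$ is bounded in $n$. So in \textbf{R3} we may replace $\tilde V^n$ by $V$. The statement is then the central limit theorem for regenerative processes \cite[Theorem VI.3.2]{Asmussen}, which requires only that the cycle length and the sum over a cycle have finite variance.
\end{proof}

\noindent\textbf{Remark.} The following example shows that the Viterbi alignment cannot be included and that invertibility cannot be dropped. Let the states be the pairs $(i,j)\in\{1,2,3\}^2$. The state $(i,j)$ emits the symbols $i$, $i+1$, $i+2$ (mod 3) with probabilities $0.96$, $0.01j$, $0.04-0.01j$. Let $P=A\otimes B$, where
\[
A=\frac14\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix},\qquad
B=\begin{pmatrix}0.01&0.97&0.02\\0.03&0.02&0.95\\0.96&0.01&0.03\end{pmatrix}.
\]
Then $\pi$ is uniform and \textbf{B1}--\textbf{B3} hold.

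If $i_t\ne X_t$, replacing $i_t$ by $X_t$ multiplies the likelihood of a path by at least $32/4$. So the Viterbi alignment has $i_t=X_t$, and its second component is the most probable path of the chain $B$. Put $\bar b=(0.97\cdot0.95\cdot0.96)^{1/3}$. A run of $m$ steps along the cycle $1\to2\to3\to1$ has probability within a factor $1.03$ of $\bar b^m$, and any other step has probability at most $0.03$. So the most probable path follows the cycle. It starts at $1$ if $n\equiv2$ and at $3$ if $n\equiv0$ (mod 3). Thus no observation sequence has an infinite Viterbi alignment, although Theorems \ref{main2} and \ref{main3} hold for every finite $C$.

Now replace all entries of $A$ by $1/3$. Of our assumptions, only invertibility fails. Here $p_t((i,j)|X^n)=f_{(i,j)}(X_t)/3$. So for every $C>0$ the $\R_C$-optimal alignment is the oscillating path just described, and Theorem \ref{main2}\,a) fails.

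We do not know whether full indecomposability can be weakened to aperiodicity, or whether \textbf{B3} is needed in Theorem \ref{main3}.

\appendix
\section{Proofs of Lemma \ref{density} and Proposition \ref{ties}\,b)}

\subsection{Proof of Lemma \ref{density}}

Remove from the projective space the $A$-invariant hyperplane complementary to $z_*$. The remaining affine chart contains $\Sigma$. With origin $z_*$, the map $A$ acts on it as an invertible linear map $A_0$ whose spectral radius is less than some $\rho<1$.

Use coordinates adapted to the generalized eigenspaces of $A_0$. Define the weight of a monomial as the product of the eigenvalues that belong to its variables. Let $H$ be the given function, and let $H_\lambda$ be the sum of the terms of weight $\lambda$ in its Taylor series. Each $H_\lambda$ is a polynomial. Moreover $H_\lambda(A_0^nz)=\lambda^nQ_{\lambda,z}(n)$, where $Q_{\lambda,z}$ is a polynomial with $Q_{\lambda,z}(0)=H_\lambda(z)$.

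Fix $z\in\Sigma$ and $\lambda$, and take $m$ with $\rho^{m+1}<|\lambda|$. The Taylor polynomial of $H$ of degree $m$ contains all of $H_\lambda$. Since $H(A_0^nz)=0$ for large $n$, the value of this Taylor polynomial at $A_0^nz$ is $O(\rho^{(m+1)n})$. This value is an exponential polynomial in $n$. Its generating function has no pole in the open disc of radius $\rho^{-m-1}$, so $Q_{\lambda,z}=0$.

Thus every $H_\lambda$ vanishes on $\Sigma$, and hence on its Zariski closure. Near $z_*$ we have $H=\sum_\lambda H_\lambda$, and the lemma follows.\qed

\subsection{Proof of Proposition \ref{ties}\,b)}

In a uniform model, $\Lambda$ is a compact set of positive vectors. Give $\VV$ the Riemannian metric induced by the Fubini--Study metric, and write $B(z,r)$ for its balls. Let $\Omega'$ and $\Omega$ be the neighbourhoods of $\Lambda$ in $\VV$ of radii $r_0$ and $2r_0$. For small $r_0$, every point of $\Omega$ has a bounded representative whose coordinates have real parts at least $c$. Then $\operatorname{Re}\ell z\ge c$ for all probability vectors $\ell$. So the functions $\Phi=\ln F$ are holomorphic and uniformly bounded on $\Omega$.

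By (\ref{forget}), the columns of $M_w$ are positive multiples of $\beta_w+O(\rho^{|w|})$. Hence $M_w\Omega$ lies within $O(\rho^{|w|})$ of $\beta_w$. Fix $m$ such that $M_w\Omega\subset\Omega'$ whenever $|w|\ge m$. We write $\|\cdot\|_B$ for the supremum norm on a set $B$.

\medskip\noindent\emph{Step 1: the order of vanishing is bounded.} We show that there is $N_1$ such that
\begin{equation}\label{order}
\|\Phi-u\|_{B(z,r)}\ge cr^{N_1}\qquad\text{for all }\Phi,\ u\in\mathbb R,\ z\in\Lambda,\ r\le r_0.
\end{equation}
The function $\Phi$ depends continuously, in the norm $\|\cdot\|_\Omega$, on the data $(\alpha_\sL,(\ell_t^s),\mathbf n)$ with the product topology. Consider the closure of the set of data, which is compact. We claim that no function $F$ arising from it is constant on an open subset of $\VV$.

If $\A$ is compact, the set of data is already closed and Lemma \ref{zeros} applies. Otherwise $P>0$ and $\chi_0(z)=z(i)/z(j)$. By (\ref{forget}), for $t\le-1$ we have, coordinatewise,
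\[
e^{-K\rho^{|t|}}\alpha_\sL\le\ell_t^s\le e^{K\rho^{|t|}}\alpha_\sL.
\]
These inequalities pass to the closure. So $\ln(F/\chi_0)$ is bounded on positive vectors. But for $z\in\Lambda$, $\ln\chi_0$ is unbounded on the positive vectors $\tau^nz\in\VV$. So $F$ is not constant, and the identity theorem proves the claim.

Thus, for every $\Phi$ in the closure and every $z\in\Lambda$, some derivative of $\Phi$ of positive order is nonzero at $z$ in a local chart. It stays bounded away from zero for nearby $(\Phi,z)$. A finite cover and Cauchy's estimates give (\ref{order}).

\medskip\noindent\emph{Step 2: escape at one scale.} For every $K_1$ there are $\eta>0$ and $m'$ with the following property. If $h$ is holomorphic on $\Omega$ and $0<\|h\|_\Omega\le K_1\|h\|_{\Omega'}$, then for all $y$,
\begin{equation}\label{escape}
\P\Big(\inf_{z\in\Lambda}|h(M_{\xi_1^{m'}}z)|\ge\eta\|h\|_\Omega\ \Big|\ Y_0=y\Big)\ge\eta.
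\end{equation}
By Montel's theorem, the functions with $\|h\|_\Omega\le1$ and $\|h\|_{\Omega'}\ge1/K_1$ form a compact set for locally uniform convergence. None of them vanishes on all of $\Lambda$. Indeed, each component of $\Omega$ contains some $\beta_w$. If $h=0$ on $\Lambda$, extend $h$ holomorphically to a neighbourhood of $\beta_w$ in $\mathbb{CP}^{d-1}$, and apply Lemma \ref{density} with $A=M_w$ and $\Sigma=\Lambda$. This shows that $h=0$ on that component, and hence on $\Omega$.

So each such $h$, together with all nearby functions, is bounded away from zero on a neighbourhood $O$ of some $\beta_w$. The events $\{M_{\xi_1^n}\Lambda\subset O\}$ increase with $n$, and for large $n$ they have positive probability given $Y_0=y$. A finite cover gives (\ref{escape}).

\medskip\noindent\emph{Step 3: most scales allow escape.} All probabilities are now conditional on $Y_0=y$. We may assume that $\e<1$ and $|u|\le\|\Phi\|_\Omega+1$. Put $h_i=(\Phi-u)\circ M_{\xi_1^{im}}$. By the choice of $m$,
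\[
\|h_{i+1}\|_\Omega\le\|h_i\|_{\Omega'}\le\|h_i\|_\Omega.
\]
The Lipschitz constant of $M_x^{-1}$ on $\VV$ is at most $(\|M_x\|\|M_x^{-1}\|)^2\le Ke^{2\kappa(x)}$. Hence $M_{\xi_1^{nm}}\Omega$ contains a ball with centre in $\Lambda$ and radius $r_0\prod_{t\le nm}K^{-1}e^{-2\kappa(\xi_t)}$. The variables $\kappa(\xi_t)$ are independent given $Y$ and have a uniformly bounded exponential moment. So $\sum_{t\le nm}\kappa(\xi_t)\le Kn$ outside an event of probability $e^{-n}$. By (\ref{order}), there is a constant $K_2>0$ such that, outside this event,
\begin{equation}\label{total}
\|h_0\|_\Omega\le e^{K_2},\qquad\|h_n\|_\Omega\ge e^{-K_2n}.
\end{equation}

Put $K_1=e^{4K_2}$, and call $i$ \emph{good} if $\|h_i\|_\Omega\le K_1\|h_i\|_{\Omega'}$. This is an $\F_{im}$-measurable event. Every index that is not good divides the norm by at least $K_1$. So under (\ref{total}), at most $(n+1)/4$ of the indices $i<n$ are not good, and at least $n/2$ are good.

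At a good index $i$, perform a trial, which succeeds if
\[
\inf_{z\in\Lambda}\big|h_i\big(M_{\xi_{im+1}^{im+m'}}z\big)\big|\ge\eta\|h_i\|_\Omega.
\]
Start at the first good index, and after a trial at $i$ move to the first good index that is at least $i+m'$. By (\ref{escape}), each trial succeeds with probability at least $\eta$ given the past. Under (\ref{total}), at least $n/(2m')$ trials start before $n$. If one of them succeeds, then, since $\beta_{im+m'}\in\Lambda$,
\[
|\Phi(\beta_0)-u|\ge\eta\|h_i\|_\Omega\ge\eta e^{-K_2n}.
\]
Therefore
\[
\nu_y\big(|\Phi-u|<\eta e^{-K_2n}\big)\le e^{-n}+(1-\eta)^{n/(2m')}\qquad\text{for all }n\ge1,
\]
which is the required bound.\qed

\end{document}
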